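\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\Psn}{\overline{\mathbb P}_n}

\title{Reverse Araki-Type Inequalities for General Weights:\\ The Hyperbolic Window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
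We compare $f(A)(A^{1/2}BA^{1/2})^s$ with $f(A)A^sB^s$ for $s>1$ and general
weights $f$. For $s>2$, Vuong showed that a power weight $x^r$, $r\geq0$, gives
a log-majorization exactly when $r\leq s/(s-2)$, and that the trace inequality
conjectured by Liu and Cheng for monotone weights is false. We prove the
log-majorization, in the same sharp range, for $\varphi^r$ with $\varphi$ any
positive operator monotone function. We prove the trace inequality, and a
stronger determinant inequality, for every $f$ such that $xf(x)$ is
nondecreasing and $x^{-s/(s-2)}f(x)$ is nonincreasing. Both exponents are
optimal. In this class log-majorization always holds weakly up to a factor $4$,
and can hold exactly only for real analytic weights.

For every $s>1$ we then characterize, among all positive functions, the weights
for which these inequalities hold with a dimension-free constant. For $s>2$ and
every nondecreasing weight we determine the best trace constant within a factor
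$15s$.
\end{abstract}

\section{Introduction}

We write $\Pn$ and $\Psn$ for the positive definite and the positive
semidefinite complex $n\times n$ matrices. Eigenvalues $\lambda_j(X)$ and
singular values $\sigma_j(X)$ are listed in decreasing order, and $\|X\|_p$ is
the Schatten norm. For matrices with nonnegative eigenvalues,
$X\prec_{w\log}Y$ means that
\[
\prod_{j=1}^k\lambda_j(X)\leq\prod_{j=1}^k\lambda_j(Y),\qquad 1\leq k\leq n.
\]
If also $\det X=\det Y$, we write $X\prec_{\log}Y$. When the eigenvalues are
positive, we put $\ell(X)=(\log\lambda_j(X))_j$. The last relation is then the
ordinary majorization $\ell(X)\prec\ell(Y)$.

We use the inequalities of Horn (see \cite{Bhatia}) and Araki \cite{Araki} in
the forms
\begin{align}
\log\sigma(ST)&\prec\log\sigma(S)+\log\sigma(T),
&&S,T\text{ invertible},\label{eq:horn}\\
\log\sigma(X^\alpha Y^\alpha)&\prec\alpha\log\sigma(XY),
&&X,Y\in\Pn,\quad 0\leq\alpha\leq1.\label{eq:araki}
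\end{align}
Let $\cM$ be the set of positive operator monotone functions on $(0,\infty)$.
By L\"owner's theorem, a positive function $g$ is in $\cM$ if and only if
$\log g$ extends holomorphically to $\mathbb C\setminus(-\infty,0]$ with
$0\leq\im\log g\leq\pi$ in the upper half-plane. If $g\in\cM$, then
$g^\perp(x)=x/g(x)$ is also in $\cM$; see \cite[Chapter~V]{Bhatia}.

A \emph{weight} is any function $f:(0,\infty)\to(0,\infty)$. Throughout,
\[
C=A^{1/2}BA^{1/2},\qquad\text{and}\qquad R=\frac{s}{s-2}\quad\text{when }s>2.
\]
Liu and Cheng \cite{LiuCheng} asked which weights can be inserted in the
Araki--Lieb--Thirring inequality. For $s\geq1$ they conjectured that
\begin{equation}\label{eq:trace}
\Tr f(A)C^s\leq\Tr f(A)A^sB^s
\end{equation}
for all nondecreasing $f$, and that
\begin{equation}\label{eq:log}
f(A)C^s\prec_{\log}f(A)A^sB^s
\end{equation}
for $f(x)=x^r$, $r\geq0$. Shi, Wei and Wang confirmed both conjectures for
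$1\leq s\leq2$; we quote their results from \cite{Vuong}. For $s>2$, Vuong
\cite{Vuong} disproved both in dimension $3$. The main theorem of \cite{Vuong}
says that for $s>2$ and $f(x)=x^r$, $r\geq0$, each of \eqref{eq:trace} and
\eqref{eq:log} holds universally if and only if $r\leq R$. Its proof combines
Tanahashi's negative-power Furuta inequality \cite{Tanahashi} with
antisymmetric tensor powers, and so depends on the weight being a power. For
other weights, \cite{Vuong} gives a trace estimate whose constant is the ratio
of the extreme values of $x^{-R}f(x)$ on $\spec(A)$.

Here we remove the restriction to powers. For $s>1$ define the \emph{window}
\[
I_s=\begin{cases}[1-s,\infty),&1<s\leq2,\\ [-1,R],&s>2,\end{cases}
\]
and let $\cW_s$ be the class of weights such that
\[
\frac{\log f(x)-\log f(y)}{\log x-\log y}\in I_s\qquad\text{for all }x\neq y.
\]
For $s>2$ this says that $xf(x)$ is nondecreasing and $x^{-R}f(x)$ is
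nonincreasing. We prove in Theorem~\ref{thm:window} that every $f\in\cW_s$
satisfies
\begin{equation}\label{eq:det}
\det\bigl(I+tf(A)C^s\bigr)\leq\det\bigl(I+tf(A)A^sB^s\bigr),\qquad t>0,
\end{equation}
and hence \eqref{eq:trace}. It also satisfies
$f(A)C^s\prec_{w\log}4f(A)A^sB^s$. Theorem~\ref{thm:om} gives the exact
log-majorization
\[
\varphi(A)^rC^s\prec_{\log}\varphi(A)^rA^sB^s,
\qquad\varphi\in\cM,\quad r\in I_s.
\]
The affirmative part of Vuong's theorem is the case $\varphi(x)=x$, $r\geq0$.

These results have a converse that assumes nothing about $f$. Factor
$x^sf(x)=u_f(x)v_f(x)$, where
\begin{equation}\label{eq:uv}
\bigl(u_f(x),v_f(x)\bigr)=
\begin{cases}
\bigl(x^{s-1}f(x),\ x\bigr),&1<s\leq2,\\
\bigl(x^{s/2}f(x)^{s/2},\ x^{s/2}f(x)^{1-s/2}\bigr),&s\geq2.
\end{cases}
\end{equation}
Then $f\in\cW_s$ if and only if both factors are nondecreasing, and in that
case the number
\[
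\chi_s(f)=\sup_{x,y>0}\min\left\{\frac{u_f(y)}{u_f(x)},\frac{v_f(x)}{v_f(y)}\right\}
\]
equals $1$. Theorem~\ref{thm:char} shows that the trace inequality holds up to
a constant if and only if $\chi_s(f)<\infty$, and that the same is true of weak
log-majorization. For $s>2$ and every nondecreasing $f$,
Theorem~\ref{thm:constant} gives the corrected form of the Liu--Cheng
conjecture:
\begin{equation}\label{eq:bracket}
\Tr f(A)C^s\leq[f]_s\Tr f(A)A^sB^s,
\qquad
[f]_s=\sup_{0<y\leq x}\frac yx\left(\frac{f(x)}{f(y)}\right)^{1/R}.
\end{equation}
The constant cannot be taken below $[f]_s/(15s)$.

The proofs do not use Furuta-type inequalities. Complex interpolation, in the
form developed in \cite{SBT,HKT}, bounds $f(A)C^s$ by an average of products
$u_f(A)Nv_f(A)N^*$, where $N$ is normal and $NN^*=B^s$. What remains is a
matrix Chebyshev inequality of the kind introduced by Bourin \cite{Bourin}.
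The hyperbola $r=R$ is the point at which $v_f$ ceases to be nondecreasing.

Section~\ref{sec:counter} contains the counterexamples, and
Section~\ref{sec:reduction} the reduction and the Chebyshev inequalities. The
main theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:limits}
shows that the constants in the weak log-majorization and in the converse
cannot be dropped. Section~\ref{sec:pq} restates the results in the variables
of Liu and Cheng.

\section{Counterexamples outside the window}\label{sec:counter}

In this section we find necessary conditions for the inequality
\begin{equation}\label{eq:K}
\Tr f(A)C^s\leq K\Tr f(A)A^sB^s\qquad\text{for all }A,B\in\mathbb P_3.
\end{equation}
If it holds, then it extends to singular $B$ by continuity, and $A=B=I$ shows
that $K\geq1$. The lower end of the window comes from matrices $B$ of rank one.

\begin{lemma}\label{lem:rank-one}
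Let $s>1$, assume \eqref{eq:K}, and put $\Lambda=2(4K)^{1/(s-1)}$. If
$x\geq\Lambda y$, then
\[
yf(y)\leq2^sK\,xf(x)
\qquad\text{and}\qquad
y^{s-1}f(y)\leq4K(\Lambda/2)^{2-s}x^{s-1}f(x).
\]
\end{lemma}

\begin{proof}
Let $\Lambda y/(2x)\leq\delta\leq1/2$. Take $A=\diag(x,y,y)$ and $B=\xi\xi^*$
with $\xi=(\sqrt\delta,\sqrt{1-\delta},0)^T$. Then
$\Tr f(A)C^s=\langle\xi,Af(A)\xi\rangle\langle\xi,A\xi\rangle^{s-1}$, so
\eqref{eq:K} gives
\[
\tfrac12yf(y)(\delta x)^{s-1}\leq K\delta x^sf(x)+Ky^sf(y).
\]
Since $(\delta x)^{s-1}\geq4Ky^{s-1}$, the last term is at most half of the
left side. Hence $yf(y)\leq4K\delta^{2-s}xf(x)$. The two extreme values of
$\delta$ give the two assertions.
\end{proof}

For the upper end we use the mechanism found in \cite{Vuong}: a large
eigenvalue of $B$ whose eigenvector is orthogonal to $e_1$. The next lemma
replaces the asymptotic analysis given there by an explicit bound.

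\begin{lemma}\label{lem:rank-two}
Let $s>2$, $0<y\leq x$ and $0<b<1$, and suppose that $f(x)\geq f(y)$. Put
$A=\diag(x,y,by)$ and $\rho=b^sf(by)/f(y)$. Then there is a nonzero
$B\in\overline{\mathbb P}_3$ with
\[
\frac{\Tr f(A)C^s}{\Tr f(A)A^sB^s}
\geq\frac{(1-b)^2}{15s(1+b)(1+\rho)}\cdot
\frac yx\left(\frac{f(x)}{f(y)}\right)^{1/R}.
\]
\end{lemma}

\begin{proof}
After rescaling $A$ and $f$, assume that $y=f(y)=1$. Put
\[
c=\sqrt{1/s},\qquad d=\sqrt{1-1/s},\qquad m=xf(x)^{1/s}\geq1,
\]
and
\[
\xi=\tfrac1{\sqrt2}(1,c,d)^T,\qquad\eta=(0,d,-c)^T,\qquad
B=\xi\xi^*+md^{-2}\eta\eta^*.
\]
The vectors $\xi,\eta$ are orthonormal, $c\leq d$, and $d^{2-2s}\leq e$. Thus
\begin{equation}\label{eq:denominator}
\Tr f(A)A^sB^s=\tfrac12(m^s+c^2+\rho d^2)+m^sd^{-2s}(d^2+\rho c^2)
\leq(1+e)(1+\rho)m^s.
\end{equation}

With $\xi'=A^{1/2}\xi$ and $\eta'=A^{1/2}\eta$, we have
$C=\xi'\xi'^*+md^{-2}\eta'\eta'^*$ and
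\[
Ce_1=\sqrt{x/2}\,\xi',\qquad
\langle\xi',\eta'\rangle=\frac{cd(1-b)}{\sqrt2}>0,\qquad
d^2\leq\|\eta'\|^2\leq(1+b)d^2.
\]
In particular $\lambda_1(C)\geq m$. In the basis $\xi',\eta'$ of its range,
$C$ acts by a matrix with positive entries. By Perron's theorem it has a unit
eigenvector $z$ for $\lambda_1(C)$ that is a positive combination of $\xi'$ and
$\eta'$. The angle between $\xi'$ and $z$ is therefore at most the angle
between $\xi'$ and $\eta'$, that is,
$\langle\xi',z\rangle\geq\langle\xi',\eta'\rangle/\|\eta'\|$. Consequently
\[
\Tr f(A)C^s\geq f(x)\langle Ce_1,C^{s-2}Ce_1\rangle
\geq f(x)m^{s-2}\,\frac x2\,\langle\xi',z\rangle^2
\geq\frac{(1-b)^2}{4s(1+b)}\,xf(x)m^{s-2}.
\]
Divide by \eqref{eq:denominator}, and use $xf(x)m^{-2}=f(x)^{1/R}/x$ and
$4(1+e)<15$.
\end{proof}

\begin{theorem}\label{thm:necessary}
Let $s>1$ and let $f$ be a weight satisfying \eqref{eq:K}. Then
$\chi_s(f)<\infty$. If $s>2$, then also $[f]_s\leq15sK$.
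\end{theorem}

\begin{proof}
Suppose that $s\leq2$. If $x\geq\Lambda y$, Lemma~\ref{lem:rank-one} bounds
$u_f(y)/u_f(x)$. Otherwise $v_f(x)/v_f(y)=x/y<\Lambda$. Hence
$\chi_s(f)<\infty$.

Suppose that $s>2$. By Lemma~\ref{lem:rank-one}, the number $\rho$ in
Lemma~\ref{lem:rank-two} is at most $2^sKb^{s-1}$ when $b\leq1/\Lambda$.
Letting $b\downarrow0$, we obtain
\[
\frac yx\left(\frac{f(x)}{f(y)}\right)^{1/R}\leq15sK
\]
for $y\leq x$ with $f(y)\leq f(x)$. The bound is trivial if $f(y)>f(x)$, so
$[f]_s\leq15sK$. For all $y\leq x$ it follows that
$v_f(y)\leq[f]_s^{s/2}v_f(x)$ and
\[
yf(y)\leq2^sK\Lambda xf(\Lambda x)\leq2^sK\Lambda^{1+R}[f]_s^R\,xf(x).
\]
Thus $u_f(y)/u_f(x)$ is bounded for $y\leq x$, and $v_f(x)/v_f(y)$ is bounded
for $x\leq y$. Again $\chi_s(f)<\infty$.
\end{proof}

\begin{corollary}\label{cor:powers}
If $s>1$ and $r\notin I_s$, then $f(x)=x^r$ does not satisfy \eqref{eq:K} for
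any $K$.
\end{corollary}

\begin{proof}
Here $u_f$ and $v_f$ are powers whose exponents have strictly opposite signs,
so $\chi_s(f)=\infty$.
\end{proof}

\section{Reduction to Chebyshev-type inequalities}\label{sec:reduction}

All positive matrices in this section are invertible. For $t\in\bbR$ put
\[
N_t=B^{s/2+it}.
\]
This matrix is normal, $N_tN_t^*=B^s$, and $N_t^*=N_{-t}$.

\subsection{The interpolation step}

We start from the log-majorization form of Stein--Hirschman interpolation
\cite{SBT,HKT}.

\begin{lemma}\label{lem:hirschman}
For $0<\theta<1$ there are even probability measures $\mu_0,\mu_1$ on $\bbR$
with the following property. If $T$ is an entire matrix function such that
$T(z)$ and $T(z)^{-1}$ are bounded for $0\leq\operatorname{Re}z\leq1$, then
\[
\log\sigma(T(\theta))\prec(1-\theta)\int\log\sigma(T(it))\,d\mu_0(t)
+\theta\int\log\sigma(T(1+it))\,d\mu_1(t).
\]
\end{lemma}

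\begin{proof}
The function $\sum_{j\leq k}\log\sigma_j(T(z))=\log\|\wedge^kT(z)\|$ is
bounded, continuous and subharmonic on the strip, and harmonic for $k=n$.
Integrate its boundary values against the harmonic measure at $\theta$. This
measure is invariant under conjugation and gives the two boundary lines the
masses $1-\theta$ and $\theta$.
\end{proof}

\begin{lemma}\label{lem:two-steps}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $Z,C\in\Pn$ and $\tau\geq2$, then
\[
\log\sigma(Z^\tau C^{\tau/2})\prec\frac\tau2\log\sigma(Z^\tau CZ^{2-\tau}).
\]
\item For $s>2$ there is an even probability measure $\mu$ such that, for all
$U,V,B\in\Pn$,
\[
s\log\sigma(U^{1/s}BV^{1/s})\prec\int\ell(UN_tVN_t^*)\,d\mu(t).
\]
In particular, $\|U^{1/s}BV^{1/s}\|_s^s\leq\int\Tr UN_tVN_t^*\,d\mu(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Factor $Z^\tau C^{\tau/2}=(Z^\tau CZ^{2-\tau})(Z^{\tau-2}C^{(\tau-2)/2})$.
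By \eqref{eq:horn} and \eqref{eq:araki},
\[
\log\sigma(Z^\tau C^{\tau/2})\prec\log\sigma(Z^\tau CZ^{2-\tau})
+\Bigl(1-\frac2\tau\Bigr)\log\sigma(Z^\tau C^{\tau/2}).
\]
All three vectors are decreasing, so the last one may be subtracted in every
partial sum.

(b) Apply Lemma~\ref{lem:hirschman} to $T(z)=U^{z/2}B^{sz/2}V^{z/2}$ with
$\theta=2/s$. The matrix $T(it)$ is unitary, and
$2\log\sigma(T(1+it))=\ell(UN_{st/2}VN_{st/2}^*)$. Take for $\mu$ the image of
$\mu_1$ under $t\mapsto st/2$. The last assertion follows by applying the
symmetric convex function $\sum_je^{x_j}$ and Jensen's inequality.
\end{proof}

The following estimate holds for every weight and explains the factorization
\eqref{eq:uv}.

\begin{proposition}\label{prop:reduction}
For $s>1$ there are $\theta\in(0,1]$ and an even probability measure $\mu$ such
that, for every weight $f$ and all $A,B\in\Pn$,
\begin{equation}\label{eq:reduction}
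\ell\bigl(f(A)C^s\bigr)\prec(1-\theta)\,\ell\bigl(f(A)A^sB^s\bigr)
+\theta\int\ell\bigl(u_f(A)N_tv_f(A)N_t^*\bigr)\,d\mu(t).
\end{equation}
\end{proposition}

\begin{proof}
Write $F=f(A)$, $U=u_f(A)$ and $V=v_f(A)$. If $s=2$, then $FC^2$ is similar to
$UBVB$, and we take $\theta=1$, $\mu=\delta_0$.

If $s>2$, put $Z=F^{1/(2s)}$. Then $Z^sCZ^{2-s}=U^{1/s}BV^{1/s}$, and
Lemma~\ref{lem:two-steps} gives
\[
\ell(FC^s)=2\log\sigma(Z^sC^{s/2})\prec s\log\sigma(U^{1/s}BV^{1/s})
\prec\int\ell(UN_tVN_t^*)\,d\mu(t).
\]
This is \eqref{eq:reduction} with $\theta=1$.

If $1<s<2$, put $\theta=s-1$, $D=B^{1/2}AB^{1/2}$ and
\[
T(z)=F^{1/2}A^{(s-z)/2}B^{(s-z)/2}D^{z/2}.
\]
Since $C^s=A^{1/2}B^{1/2}D^{s-1}B^{1/2}A^{1/2}$, we have
$T(\theta)T(\theta)^*=F^{1/2}C^sF^{1/2}$. After conjugation by the unitary
$A^{it/2}$, the matrices $T(it)T(it)^*$ and $T(1+it)T(1+it)^*$ become
\[
(FA^s)^{1/2}B^s(FA^s)^{1/2}
\qquad\text{and}\qquad
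U^{1/2}N_{-t/2}VN_{-t/2}^*U^{1/2},
\]
respectively. Lemma~\ref{lem:hirschman} now yields \eqref{eq:reduction}.
\end{proof}

\subsection{Inequalities for monotone pairs}

Call $U,V\in\Pn$ a \emph{monotone pair} if in some orthonormal basis
$U=\diag(u_i)$ and $V=\diag(v_i)$ with both sequences nondecreasing. Bourin
\cite[Theorem~1.2]{Bourin} proved that
\begin{equation}\label{eq:bourin}
\Tr UNVN^*\leq\Tr UVNN^*
\end{equation}
for such a pair and every normal $N$. Together with
Proposition~\ref{prop:reduction}, this already gives \eqref{eq:trace} on
$\cW_s$. For \eqref{eq:det} we need a determinant version. Since $\mu$ is even,
a version symmetrized in $N$ and $N^*$ is enough. Its proof is related to the
contraction property of nonlinear Dirichlet forms \cite{BH}.

\begin{lemma}\label{lem:cheb-det}
If $U,V$ is a monotone pair and $N$ is normal, then
\[
\det(I+UNVN^*)\det(I+UN^*VN)\leq\det(I+UVNN^*)^2.
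\]
\end{lemma}

\begin{proof}
Identify $h\in\bbR^n$ with a diagonal matrix in the given basis. Put
$M=(UV)^{1/4}N(UV)^{1/4}$ and
\[
E(h)=\log\det\bigl(I+e^hMe^{-h}M^*\bigr).
\]
Then $E(h)=\log\det S-\sum_jh_j$, where
\[
S=e^h+M^*e^hM=\sum_je^{h_j}S_j,\qquad S_j=e_je_j^*+M^*e_je_j^*M\geq0.
\]
For $i\neq j$ we therefore have
\[
\partial_i\partial_jE=-e^{h_i+h_j}\Tr S^{-1}S_iS^{-1}S_j\leq0.
\]
Adding the same constant to all $h_j$ does not change $E$, so the rows of its
Hessian sum to zero. With $a=\frac12\log U$ and $b=\frac12\log V$, it follows
that
\[
\frac{\partial^2}{\partial\alpha\,\partial\beta}E(\alpha a+\beta b)
=-\sum_{i<j}(\partial_i\partial_jE)(\alpha a+\beta b)\,(a_i-a_j)(b_i-b_j)\geq0.
\]
Integration over $[-1,1]^2$ gives
\[
E(a-b)+E(b-a)\leq E(a+b)+E(-a-b).
\]
In order, these four terms are the values of $\log\det(I+\,\cdot\,)$ at
$UNVN^*$, $UN^*VN$, $UVNN^*$ and $UVN^*N$. The last two agree because $N$ is
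normal.
\end{proof}

Next we compare products of eigenvalues. For the largest eigenvalue, part (a)
below is a form of the Foia\c{s}--Lions interpolation theorem \cite{FL}; see
also the concave monotone pairs of Bourin and Ricard \cite{BR}. Part (b) uses a
device familiar from Peetre's work \cite{Peetre}: a quasi-concave function is
replaced by an equivalent operator monotone one.

\begin{lemma}\label{lem:cheb-log}
Let $N$ be normal and invertible.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $W\in\Pn$ and $g\in\cM$, then $g(W)Ng^\perp(W)N^*\prec_{\log}WNN^*$.
\item If $U,V$ is a monotone pair, then $UNVN^*\prec_{w\log}4UVNN^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The determinants agree. Fix $k$ and multiply $N$ by a scalar so that
$\lambda_k(WNN^*)=1$. Put $P=(NN^*)^{-1}$ and
\[
S=P^{1/2}\max\{1,P^{-1/2}WP^{-1/2}\}P^{1/2},
\]
where the maximum is taken by functional calculus. Then
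\[
S\geq P,\qquad S\geq W,\qquad
\frac{\det S}{\det P}=\prod_{j\leq k}\lambda_j(WNN^*).
\]
Since $g(S)\geq g(W)$ and $g(S)\geq g(P)$,
\[
\prod_{j\leq k}\sigma_j\bigl(g(W)^{1/2}g(P)^{-1/2}\bigr)^2
\leq\prod_{j\leq k}\lambda_j\bigl(g(P)^{-1}g(S)\bigr)
\leq\frac{\det g(S)}{\det g(P)}.
\]
The same holds for $g^\perp$. By normality, $N=P^{-1/2}\Omega$ with a unitary
$\Omega$ that commutes with $P$. Hence
\[
g(W)^{1/2}Ng^\perp(W)^{1/2}
=\bigl[g(W)^{1/2}g(P)^{-1/2}\bigr]\,\Omega\,
\bigl[g^\perp(P)^{-1/2}g^\perp(W)^{1/2}\bigr].
\]
Now \eqref{eq:horn} and $g(x)g^\perp(x)=x$ give
$\prod_{j\leq k}\lambda_j(g(W)Ng^\perp(W)N^*)\leq\det S/\det P$, as required.

(b) The points $(\log u_iv_i,\log u_i)$ lie on the graph of a continuous
piecewise linear function $\gamma$ such that $0\leq\gamma'\leq1$ and $\gamma'$
has compact support. Define
\[
\log g(z)=\gamma(-\infty)+\int_{\bbR}\gamma'(\tau)\frac{z}{z+e^\tau}\,d\tau.
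\]
For $\im z>0$, the function $\tau\mapsto\im\frac z{z+e^\tau}$ is positive and
has integral $\arg z$. Thus $g\in\cM$. Moreover,
\[
\log g(e^y)-\gamma(y)
=\int_y^\infty\frac{\gamma'(\tau)\,d\tau}{1+e^{\tau-y}}
-\int_{-\infty}^y\frac{\gamma'(\tau)\,d\tau}{1+e^{y-\tau}}
\in[-\log2,\log2].
\]
With $W=UV$ this gives $U\leq2g(W)$ and $V\leq2g^\perp(W)$. Each eigenvalue of
$UNVN^*$ is nondecreasing in $U$ and in $V$, so (b) follows from (a).
\end{proof}

\section{General weights in the full range}\label{sec:main}

We can now prove the main inequalities. When $A$ is singular, $f(0)$ may be
given any nonnegative value; the matrices $f(A)C^s$ and $f(A)A^sB^s$ do not
depend on it.

\begin{theorem}\label{thm:window}
Let $s>1$, $f\in\cW_s$ and $A,B\in\Psn$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The determinant inequality \eqref{eq:det} holds. Consequently
\[
\sum_j\lambda_j\bigl(f(A)C^s\bigr)^\alpha
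\leq\sum_j\lambda_j\bigl(f(A)A^sB^s\bigr)^\alpha,\qquad0<\alpha\leq1,
\]
and in particular the trace inequality \eqref{eq:trace} holds.
\item $f(A)C^s\prec_{w\log}4f(A)A^sB^s$.
\item If $u_f(x)=g(x^sf(x))$ for some $g\in\cM$ and all $x>0$, then the
log-majorization \eqref{eq:log} holds.
\end{enumerate}
Parts \textup{(a)} and \textup{(b)} become false if $I_s$ is replaced by any
larger interval in the definition of $\cW_s$.
\end{theorem}

Two cases were known. The trace inequality for nondecreasing $f$ and $s\leq2$
is the theorem of Shi, Wei and Wang. For $s>2$, the results of \cite{Vuong}
give it, by linearity, for positive mixtures of the powers $x^r$,
$0\leq r\leq R$. For such mixtures $\log f$ is a convex function of $\log x$.
They therefore do not include weights such as $\min\{1,x^R\}$ or
$(\log(1+x))^R$, which belong to $\cW_s$.

\begin{proof}
First let $A,B\in\Pn$. The matrices $U=u_f(A)$ and $V=v_f(A)$ form a monotone
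pair, and $UVN_\tau N_\tau^*=f(A)A^sB^s$ for every $\tau\in\bbR$. Since $\mu$
is even, Lemma~\ref{lem:cheb-det} for the pair $tU,V$ gives
\[
\int\log\det(I+tUN_\tau VN_\tau^*)\,d\mu(\tau)
\leq\log\det\bigl(I+tf(A)A^sB^s\bigr).
\]
Apply the symmetric convex function $\sum_j\log(1+te^{x_j})$ to
\eqref{eq:reduction} and use Jensen's inequality. This proves \eqref{eq:det}.
Parts (b) and (c) follow by inserting the two parts of
Lemma~\ref{lem:cheb-log} into the partial sums of \eqref{eq:reduction}.

Singular $B$ is covered by continuity. If $A$ is singular, let $Q$ be the
projection onto its kernel, put $A_\delta=A+\delta Q$, and let $C_\delta$ be
the corresponding matrix $C$. As $\delta\downarrow0$,
\[
\lambda_j\bigl(f(A_\delta)C_\delta^s\bigr)
\geq\lambda_j\bigl(f(A)(I-Q)C_\delta^s\bigr)
\longrightarrow\lambda_j\bigl(f(A)C^s\bigr).
\]
Since $I_s\subset[1-s,\infty)$, we have $\delta^sf(\delta)\leq\delta f(1)$ for
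$\delta\leq1$, and so $f(A_\delta)A_\delta^s\to f(A)A^s$. The inequalities
therefore pass to the limit, and in (c) both determinants vanish.

Differentiating \eqref{eq:det} at $t=0$ gives the case $\alpha=1$ of (a). For
$0<\alpha<1$, use
$x^\alpha=c_\alpha\int_0^\infty\log(1+tx)t^{-\alpha-1}\,dt$ with $c_\alpha>0$.
The final assertion follows from Corollary~\ref{cor:powers}.
\end{proof}

\subsection{Log-majorization for operator monotone weights}

The hypothesis of part (c) can be verified for a large explicit family. The
verification shows that a certain inverse function is operator monotone;
results of this type go back to Uchiyama \cite{Uchiyama}.

\begin{theorem}\label{thm:om}
Let $s>1$ and $r\in\bbR$. The log-majorization
\[
\varphi(A)^r(A^{1/2}BA^{1/2})^s\prec_{\log}\varphi(A)^rA^sB^s
\]
holds for all $\varphi\in\cM$, all $n$, and all $A\in\Pn$, $B\in\Psn$ if and
only if $r\in I_s$. More generally, if $r_0,r_1\in I_s$ and $\varphi\in\cM$,
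then $f=\varphi^{r_1}(\varphi^\perp)^{r_0}$ satisfies \eqref{eq:log} for all
$A,B\in\Psn$.
\end{theorem}

For $\varphi(x)=x$ and $r\geq0$ this is the main theorem of \cite{Vuong}. For
$\varphi(x)=x$ and $r<0$, sufficiency can also be deduced from
\cite{Tanahashi} by the argument of \cite{Vuong}. The extension to all
$\varphi\in\cM$ is the new part.

\begin{proof}
Necessity is Corollary~\ref{cor:powers}. Since $0\in I_s$, it remains to prove
the last statement. Interchanging $\varphi$ and $\varphi^\perp$ if necessary,
assume that $r_0\leq r_1$. Substituting $x=\varphi(x)\varphi^\perp(x)$ in
\eqref{eq:uv} and using $r_0,r_1\in I_s$, we see that $u_f$ and $v_f$ are
products of nonnegative powers of $\varphi$ and $\varphi^\perp$. In particular
$f\in\cW_s$.

The equation $x^sf(x)=t$ is equivalent to
\[
x=t^\alpha\varphi^\perp(x)^\beta,\qquad
\alpha=\frac1{s+r_1}>0,\qquad\beta=\frac{r_1-r_0}{s+r_1}\geq0.
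\]
Here $\alpha+\beta\leq1$, because $s+r_0\geq1$. Define $\zeta_0=1$ and
$\zeta_{k+1}(t)=t^\alpha\varphi^\perp(\zeta_k(t))^\beta$. By L\"owner's theorem
and induction, every $\zeta_k$ is in $\cM$. The function
$y\mapsto\log\varphi^\perp(e^y)$ is $1$-Lipschitz, since $\varphi$ and
$\varphi^\perp$ are nondecreasing. As $\beta<1$, the iteration is a strict
contraction in the variable $\log x$. Hence $\zeta_k(t)$ converges to the
unique solution $x=\zeta(t)$ of $x^sf(x)=t$, and $\zeta\in\cM$.

It follows that $\varphi\circ\zeta$ and $\varphi^\perp\circ\zeta$ are in $\cM$.
Thus $\log(u_f\circ\zeta)$ and $\log(v_f\circ\zeta)$ extend holomorphically to
$\mathbb C\setminus(-\infty,0]$, with nonnegative imaginary parts in the upper
half-plane. Their sum is $\log t$, so both imaginary parts are at most $\pi$.
Therefore $g=u_f\circ\zeta\in\cM$, and Theorem~\ref{thm:window}(c) applies.
\end{proof}

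\subsection{Arbitrary weights and the best constant}

\begin{theorem}\label{thm:char}
Let $s>1$ and let $f:(0,\infty)\to(0,\infty)$ be arbitrary. The following are
equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For some $K$, $\Tr f(A)C^s\leq K\Tr f(A)A^sB^s$ for all
$A,B\in\mathbb P_3$.
\item For some $K$, $f(A)C^s\prec_{w\log}Kf(A)A^sB^s$ for all $n$ and all
$A,B\in\Pn$.
\item $\chi_s(f)<\infty$.
\end{enumerate}
In that case \textup{(ii)} holds with $K=4\chi_s(f)$, and the trace inequality
holds in every dimension with $K=\chi_s(f)$.
\end{theorem}

\begin{proof}
Weak log-majorization implies the trace inequality, so (ii) implies (i). By
Theorem~\ref{thm:necessary}, (i) implies (iii).

Assume that $\chi=\chi_s(f)<\infty$; note that $\chi\geq1$. Let $u_i$ and $v_i$
be the values of $u_f$ and $v_f$ at the eigenvalues of $A$, and let
$w_i=u_iv_i$. For all $i,j$, either $v_i\leq\chi v_j$ or $u_j\leq\chi u_i$. In
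both cases $v_i\leq\chi v_j\max\{1,w_i/w_j\}$. Put
\[
\widetilde v_i=\min_jv_j\max\{1,w_i/w_j\},\qquad
\widetilde u_i=w_i/\widetilde v_i.
\]
Both are nondecreasing functions of $w_i$. They therefore define a monotone
pair $\widetilde U,\widetilde V$ with product $f(A)A^s$. Since
$\widetilde v_i\leq v_i\leq\chi\widetilde v_i$ and $u_i\leq\widetilde u_i$,
\[
\lambda_j\bigl(u_f(A)N_tv_f(A)N_t^*\bigr)
\leq\chi\,\lambda_j\bigl(\widetilde UN_t\widetilde VN_t^*\bigr),
\qquad1\leq j\leq n.
\]
Inserting this in \eqref{eq:reduction} and using Lemma~\ref{lem:cheb-log}(b),
we obtain (ii) with $K=4\chi$. Applying $\sum_je^{x_j}$ to \eqref{eq:reduction}
and using \eqref{eq:bourin} instead, we obtain the trace inequality with
$K=\chi$.
\end{proof}

For the weights in the Liu--Cheng conjecture we can also find the size of the
best constant. Let $K_s(f)\in[1,\infty]$ be the least $K$ such that
$\Tr f(A)C^s\leq K\Tr f(A)A^sB^s$ for all $n$ and all $A,B\in\Pn$. Let
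$[f]_{s,A}$ be the supremum in \eqref{eq:bracket} restricted to
$x,y\in\spec(A)$.

\begin{theorem}\label{thm:constant}
Let $s>2$ and suppose that $xf(x)$ is nondecreasing, as is the case when $f$ is
nondecreasing. Then
\[
\Tr f(A)C^s\leq[f]_{s,A}\Tr f(A)A^sB^s,\qquad A\in\Pn,\quad B\in\Psn,
\]
and
\[
\frac{[f]_s}{15s}\leq K_s(f)\leq[f]_s.
\]
\end{theorem}

\begin{proof}
The lower bound is in Theorem~\ref{thm:necessary}, so only the first inequality
needs proof. We may assume that $B\in\Pn$. Put $c=[f]_{s,A}\geq1$ and
\[
\psi(x)=\min_{y\in\spec(A)}f(y)\max\{(x/y)^R,y/x\},\qquad x>0.
\]
Then $\psi\in\cW_s$. Let $x,y\in\spec(A)$. If $y\geq x$, then
$f(y)y/x\geq f(x)$. If $y\leq x$, then $f(y)(x/y)^R\geq c^{-R}f(x)$. Hence
$F=f(A)$ and $\Psi=\psi(A)$ satisfy $\Psi\leq F\leq c^R\Psi$.

The matrices $U=u_f(A)$ and $V=v_\psi(A)$ form a monotone pair, and
\[
UV=FA^s(F\Psi^{-1})^{s/2-1}\leq c^{s/2}FA^s.
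\]
Let $L=F^{1/2}C\Psi^{-1/(2R)}=U^{1/s}BV^{1/s}$. By
Lemma~\ref{lem:two-steps}(b) and \eqref{eq:bourin},
\[
\|L\|_s^s\leq c^{s/2}\Tr FA^sB^s.
\]
We have $F^{1/2}C^{s/2}=L\,\Psi^{1/(2R)}C^{s/(2R)}$ and
$\frac1s+\frac1{2R}=\frac12$. H\"older's inequality and \eqref{eq:araki} give
\[
\Tr FC^s\leq\|L\|_s^2\,\bigl\|\Psi^{1/(2R)}C^{s/(2R)}\bigr\|_{2R}^2
\leq\|L\|_s^2\,(\Tr\Psi C^s)^{1/R}.
\]
Finally, $\Tr\Psi C^s\leq\Tr\Psi A^sB^s\leq\Tr FA^sB^s$ by
Theorem~\ref{thm:window}. Since $2/s+1/R=1$, the result follows.
\end{proof}

For powers beyond the hyperbola, \cite{Vuong} bounds the constant by the
condition number of $A$ raised to the power $r-R$. The optimal exponent is
smaller by the factor $R$.

\begin{corollary}\label{cor:cond}
Let $s>2$, $r>R$, $A\in\Pn$ and $B\in\Psn$. Then
\[
\Tr A^rC^s\leq\left(\frac{\lambda_1(A)}{\lambda_n(A)}\right)^{(r-R)/R}
\Tr A^{r+s}B^s.
\]
Already for $n=3$, no smaller exponent is possible, even with an additional
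factor depending on $r$ and $s$.
\end{corollary}

\begin{proof}
The inequality is Theorem~\ref{thm:constant} for $f(x)=x^r$. For optimality,
take $y=1$ and $b=1/2$ in Lemma~\ref{lem:rank-two}, and let $x\to\infty$.
\end{proof}

\section{Why constants are needed}\label{sec:limits}

One might hope that \eqref{eq:log} holds on all of $\cW_s$, or that
\eqref{eq:trace} holds only on $\cW_s$. We show that both statements are false.

\begin{theorem}\label{thm:rigid}
Consider the inequality
\begin{equation}\label{eq:top}
\lambda_1\bigl(f(A)C^s\bigr)\leq\lambda_1\bigl(f(A)A^sB^s\bigr),
\qquad A,B\in\Pn.
\end{equation}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $s>1$, the weight $f(x)=\min\{1,x\}\in\cW_s$ violates
\eqref{eq:top} with $n=3$.
\item If $s>2$ and $f\in\cW_s$ satisfies \eqref{eq:top} for all $n$, then $f$
is real analytic.
\item If $s=2$ and $f\in\cW_2$ is continuous, then the condition in
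Theorem~\ref{thm:window}\textup{(c)} is necessary for \eqref{eq:top} to hold
for all $n$. It is therefore equivalent to the universal validity of
\eqref{eq:log}.
\end{enumerate}
\end{theorem}

\begin{proof}
Put
\[
\xi(x)=-\frac{\log(x^sf(x))}{2s},\qquad
\eta(x)=-\frac{\log f(x)}{2s},\qquad
k(t)=\frac{s\sinh t}{\sinh st},\quad k(0)=1.
\]
For $A=\diag(a_i)$ write $\xi_i=\xi(a_i)$, $\eta_i=\eta(a_i)$,
$X=\diag(e^{2\xi_i})$ and $Y=\diag(e^{2\eta_i})$. Then $f(A)A^s=X^{-s}$,
$f(A)=Y^{-s}$ and $Y=AX$. Let $J$ be the matrix with all entries $1$, and set
$B_\delta=(X^s-\delta J)^{1/s}$ for small $\delta\geq0$. Since
$B_\delta^s\leq X^s$, inequality \eqref{eq:top} gives
\[
(A^{1/2}B_\delta A^{1/2})^s\leq Y^s,
\]
with equality at $\delta=0$. The derivative of $Z\mapsto Z^s$ at $X$ is
entrywise multiplication by the divided differences
$se^{(s-1)(\xi_i+\xi_j)}/k(\xi_i-\xi_j)$, and similarly at $Y$. Differentiating
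at $\delta=0$ and removing a diagonal congruence, we obtain
\begin{equation}\label{eq:kernel}
[m_{ij}]:=\left[\frac{k(\xi_i-\xi_j)}{k(\eta_i-\eta_j)}\right]_{i,j=1}^n\geq0.
\end{equation}

(a) Take $A=\diag(e^{-2s\eps},1,e^{2s\eps})$. Then $(\eta_i)=(\eps,0,0)$ and
$(\xi_i)=((s+1)\eps,0,-s\eps)$. If \eqref{eq:kernel} holds, then $[m_{ij}]$ is
the Gram matrix of three unit vectors whose squared distances are
\[
2-2m_{ij}=\frac{s^2-1}3\bigl[(\xi_i-\xi_j)^2-(\eta_i-\eta_j)^2\bigr]+O(\eps^4).
\]
As $\eps\downarrow0$, the triangle inequality gives
$\sqrt{4s(s+1)}\leq\sqrt{s(s+2)}+s$. This says that
$2\sqrt{s+1}\leq\sqrt{s+2}+\sqrt s$, which contradicts the strict concavity of
the square root.

(b) Since $f\in\cW_s$, the map $\xi$ is a homeomorphism of $(0,\infty)$ onto
$\bbR$, and $\eta=h\circ\xi$ for a function $h$ with Lipschitz constant at most
$1/(s-1)<1$. By \eqref{eq:kernel},
\[
k(t-t')=m(t,t')\,k\bigl(h(t)-h(t')\bigr)
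\]
with a positive semidefinite kernel $m$ that has positive values. The Fourier
transform of $k$ is a positive multiple of
$(\cosh(\pi\omega/s)+\cos(\pi/s))^{-1}$. It is positive and decays
exponentially. Hence $k(t-t')$ is the reproducing kernel of a Hilbert space
$\mathcal H$ of real analytic functions.

We use two standard facts about reproducing kernels \cite{Aronszajn}. The space
of the kernel $k(h(t)-h(t'))$ is $\{G\circ h:G\in\mathcal H\}$. A product of
functions from two such spaces lies in the space of the product kernel. They
show that $m(\cdot,0)\,k(h(\cdot)-c)\in\mathcal H$ for every $c\in\bbR$.

Fix $t_0$, let $c=h(t_0)$, and put $Q(y)=k(y-c-1)/k(y-c)$. Then $Q\circ h$ is a
quotient of positive members of $\mathcal H$, so it is real analytic. Since
$Q'(c)=k'(-1)\neq0$ and $h$ is continuous, $h$ is analytic near $t_0$. Finally,
$\log x=2(h(\xi)-\xi)$ and $h'\neq1$. Thus $\xi$ is an analytic function of
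$x$, and so is $f=e^{-2sh(\xi)}$.

(c) Now $x\mapsto x^2f(x)$ is a bijection of $(0,\infty)$, so
$e^{2\eta}=G(e^{2\xi})$ for a positive function $G$ on $(0,\infty)$. As
$k=1/\cosh$, condition \eqref{eq:kernel} says that all matrices
\[
\left[\frac{G(t_i)+G(t_j)}{t_i+t_j}\right]_{i,j=1}^n,\qquad t_1,\dots,t_n>0,
\]
are positive semidefinite. By Audenaert's theorem
\cite[Theorem~2.1]{Audenaert}, this implies that $g_0(t)=\sqrt t\,G(\sqrt t)$
is operator monotone. At $t=1/(x^2f(x))$ we have $g_0(t)=1/(xf(x))$. Hence
$u_f(x)=g(x^2f(x))$ with $g(t)=1/g_0(1/t)\in\cM$.
\end{proof}

For the trace, on the other hand, a weight may grow faster than $x^R$ on a
bounded range.

\begin{proposition}\label{prop:outside}
For every $s>2$ there is $r>R$ such that the weight
$f(x)=\min\{2,\max\{1,x^r\}\}$, which is not in $\cW_s$, satisfies
\eqref{eq:trace} for all $n$ and all $A,B\in\Pn$.
\end{proposition}

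\begin{proof}
Put $F=f(A)$, $Z=F^{1/(2s)}$, $L_\nu=Z^\nu CZ^{2-\nu}$ and
$\tau=\max\{2,s-2\}<s$. By \eqref{eq:araki} and Lemma~\ref{lem:two-steps}(a),
\[
\log\sigma(Z^{s-2}C^{(s-2)/2})\prec\frac{s-2}2\log\sigma(L_\tau).
\]
Since $Z^sC^{s/2}=L_sZ^{s-2}C^{(s-2)/2}$, the inequalities of H\"older and
Young give
\[
\Tr FC^s\leq\|L_s\|_s^2\|L_\tau\|_s^{s-2}
\leq\frac2s\|L_s\|_s^s+\Bigl(1-\frac2s\Bigr)\|L_\tau\|_s^s.
\]
Let $A=\diag(a_i)$, $f_i=f(a_i)$ and $d_{ij}=\frac12\log(f_i/f_j)$. With $\mu$
from Lemma~\ref{lem:two-steps}(b), put
\[
\omega_{ij}=(a_ia_j)^{s/2}(f_if_j)^{1/2}\int|(N_t)_{ij}|^2\,d\mu(t).
\]
These numbers are symmetric in $i,j$ because $\mu$ is even. That lemma, with
$U=A^{s/2}F^{\nu/2}$ and $V=A^{s/2}F^{1-\nu/2}$, and the identity
$N_tN_t^*=B^s$ give
\[
\|L_\nu\|_s^s\leq\sum_{i,j}\omega_{ij}\cosh\bigl((\nu-1)d_{ij}\bigr),
\qquad
\Tr FA^sB^s=\sum_{i,j}\omega_{ij}\cosh\Bigl(d_{ij}+\frac s2\log\frac{a_i}{a_j}\Bigr).
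\]
If $a_i\geq a_j$, then $0\leq d_{ij}\leq\frac12\log2$ and
$\frac12\log(a_i/a_j)\geq d_{ij}/r$. It is therefore enough that
\[
d^{-2}\left[\cosh\Bigl(\bigl(1+\tfrac sr\bigr)d\Bigr)
-\frac2s\cosh\bigl((s-1)d\bigr)
-\Bigl(1-\frac2s\Bigr)\cosh\bigl((\tau-1)d\bigr)\right]\geq0
\]
for $0<d\leq\frac12\log2$. This expression extends to $d=0$ as a continuous
function of $(r,d)$. At $r=R$ it is strictly positive on $[0,\frac12\log2]$,
because $1+s/R=s-1>\tau-1$. By compactness it remains positive for $r$ slightly
larger than $R$.
\end{proof}

\section{The results in the variables $(p,q,r)$}\label{sec:pq}

Liu and Cheng state their log-majorization conjecture with two exponents
$0<p<q$. In these variables the window is
\[
I_{p,q}=\begin{cases}
[p-q,\infty),&q\leq2p,\\[1mm]
\Bigl[-p,\dfrac{pq}{q-2p}\Bigr],&q>2p.
\end{cases}
\]

\begin{corollary}
Let $0<p<q$, $A\in\Pn$ and $B\in\Psn$. If all difference quotients of $\log f$
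with respect to $\log x$ lie in $I_{p,q}$, then
\[
\det\Bigl(I+tf(A)\bigl(A^{p/2}B^pA^{p/2}\bigr)^{q/p}\Bigr)
\leq\det\bigl(I+tf(A)A^qB^q\bigr),\qquad t>0.
\]
If $r\in I_{p,q}$ and $\varphi\in\cM$, then
\[
\varphi(A^p)^{r/p}\bigl(A^{p/2}B^pA^{p/2}\bigr)^{q/p}
\prec_{\log}\varphi(A^p)^{r/p}A^qB^q.
\]
In neither statement can $I_{p,q}$ be enlarged.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:window} and~\ref{thm:om} to $A^p$ and $B^p$, with
$s=q/p$, the weight $f(x^{1/p})$ and the exponent $r/p$. Note that
$I_{p,q}=pI_s$.
\end{proof}

\section{Conclusion}

The hyperbola $r=s/(s-2)$ governs general weights as well as powers. The trace
and determinant inequalities hold whenever the logarithmic slopes of the weight
stay in $I_s$, and log-majorization holds for $\varphi^r$ whenever $\varphi$ is
positive and operator monotone and $r\in I_s$. If a dimension-free constant is
allowed, the admissible weights are exactly those with $\chi_s(f)<\infty$, and
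$3\times3$ matrices suffice to detect them.

With constant exactly $1$ and $s\neq2$, we have not obtained a full description
of the admissible weights. For $s>2$, Section~\ref{sec:limits} shows that the
class for the trace inequality is strictly larger than $\cW_s$, while a member
of $\cW_s$ can satisfy the log-majorization only if it is real analytic.

\begin{thebibliography}{99}

\bibitem{Araki}
H.~Araki, On an inequality of Lieb and Thirring,
\emph{Lett. Math. Phys.} \textbf{19} (1990), 167--170.

\bibitem{Aronszajn}
N.~Aronszajn, Theory of reproducing kernels,
\emph{Trans. Amer. Math. Soc.} \textbf{68} (1950), 337--404.

\bibitem{Audenaert}
K.~M.~R. Audenaert, A characterisation of anti-L\"owner functions,
\emph{Proc. Amer. Math. Soc.} \textbf{139} (2011), 4217--4223;
arXiv:1008.2943.

\bibitem{Bhatia}
R.~Bhatia, \emph{Matrix Analysis}, Springer, New York, 1997.

\bibitem{Bourin}
J.-C. Bourin, Matrix versions of some classical inequalities,
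\emph{Linear Algebra Appl.} \textbf{416} (2006), 890--907;
arXiv:math/0601543.

\bibitem{BR}
J.-C. Bourin and \'E.~Ricard, An asymmetric Kadison's inequality,
\emph{Linear Algebra Appl.} \textbf{433} (2010), 499--510.

\bibitem{BH}
G.~Brigati and I.~Hartarsky, The normal contraction property for non-bilinear
Dirichlet forms, \emph{Potential Anal.} \textbf{60} (2024).

\bibitem{FL}
C.~Foia\c{s} and J.-L. Lions, Sur certains th\'eor\`emes d'interpolation,
\emph{Acta Sci. Math. (Szeged)} \textbf{22} (1961), 269--282.

\bibitem{HKT}
F.~Hiai, R.~K\"onig and M.~Tomamichel, Generalized log-majorization and
multivariate trace inequalities,
\emph{Ann. Henri Poincar\'e} \textbf{18} (2017), 2499--2521.

\bibitem{LiuCheng}
P.-C. Liu and H.-C. Cheng, On Araki-type trace inequalities,
arXiv:2507.05242.

\bibitem{Peetre}
J.~Peetre, On interpolation functions I, II,
\emph{Acta Sci. Math. (Szeged)} \textbf{27} (1966), 167--171;
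\textbf{29} (1968), 91--92.

\bibitem{SBT}
D.~Sutter, M.~Berta and M.~Tomamichel, Multivariate trace inequalities,
\emph{Comm. Math. Phys.} \textbf{352} (2017), 37--58.

\bibitem{Tanahashi}
K.~Tanahashi, The Furuta inequality with negative powers,
\emph{Proc. Amer. Math. Soc.} \textbf{127} (1999), 1683--1692.

\bibitem{Uchiyama}
M.~Uchiyama, A new majorization between functions, polynomials, and operator
inequalities, \emph{J. Funct. Anal.} \textbf{231} (2006), 221--244.

\bibitem{Vuong}
T.~D. Vuong, Sharp hyperbolic cutoffs and dimension-sharp counterexamples for
reverse Araki-type inequalities, arXiv:2607.01263.

\end{thebibliography}

\end{document}
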